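\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\vf}{\mathbf f}
\newcommand{\bR}{\mathbf R}
\newcommand{\bL}{\mathbf L}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\Db}{\mathsf D^{\mathsf b}}
\newcommand{\Dsg}{\mathsf D_{\mathsf{sg}}}
\newcommand{\rDsg}{\mathsf D^{\mathsf{rel}}_{\mathsf{sg}}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\uHom}{\mathcal H\!\operatorname{om}}
\newcommand{\uExt}{\mathcal E\!\operatorname{xt}}
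\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title[Matrix factorizations and complete intersections]{Matrix factorizations and complete intersections: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Orlov and Burke--Walker that identifies the singularity category of an affine complete intersection with a homotopy category of matrix factorizations on a projective space. We prove the relative form of the theorem, over any Noetherian ambient ring. The main steps are a brutal truncation and a dimension shift. We also give a direct proof that the equivalence takes the homogeneous coordinates to the Eisenbud operators.
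\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $f$ be a nonzero element of the maximal ideal of a regular local ring $Q$. Eisenbud \cite{Ei80} discovered that every minimal free resolution of a finitely generated module over $R=Q/(f)$ eventually alternates between two matrices whose product, over $Q$, is $f$ times the identity. In the formulation of Buchweitz \cite{Bu}, taking cokernels gives an equivalence from the homotopy category of these \emph{matrix factorizations} to the \emph{singularity category}
\[
\Dsg(R)=\Db(R)/\Perf(R).
\]

Burke and Walker \cite{BW15}, building on work of Orlov \cite{Or06}, extended this description to rings defined by several equations $f_1,\dots,f_c$. One combines the equations into the single form $\sum f_iT_i$ and factors that form on a projective space. The ring $Q$ need not be regular, provided one keeps only the complexes that are perfect over the ambient ring or scheme. These make up the \emph{relative singularity category} $\rDsg$; the definitions are in Section~\ref{sec:mf}. Our purpose is to give a simpler proof of their result.

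\begin{introthm}\label{main}
Let $f_1,\dots,f_c$, with $c\geq1$, be a regular sequence in a commutative Noetherian ring $Q$. Put
\[
R=Q/(f_1,\dots,f_c),\qquad X=\Proj Q[T_1,\dots,T_c],\qquad W=\sum f_iT_i,
\]
and let $Y\subseteq X$ be the zero scheme of $W$. Write $\beta:\bP^{c-1}_R\into Y$ for the inclusion, $\beta^\flat$ for the right adjoint of $\beta_*$, and $\pi:\bP^{c-1}_R\to\Spec R$ for the projection. Then the cokernel functor and $\Phi=\bR\pi_*\beta^\flat$ induce equivalences of triangulated categories
\[
[MF(X,\cO(1),W)]\xra{\ \coker\ }\rDsg(Y\into X)\xra{\ \Phi\ }\rDsg(Q\onto R).
\]
An inverse of $\Phi$ is induced by $\beta_*\pi^*$. When $Q$ is regular, the second and third categories are $\Dsg(Y)$ and $\Dsg(R)$.
\end{introthm}

For $Q$ of finite Krull dimension this is Theorem~1 of \cite{BW15} together with its relative form, \cite[Corollary 2.11]{BW15}. We prove both equivalences from the definitions, using only standard facts about derived categories, Koszul complexes and the cohomology of projective space.

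Versions of the first equivalence are due to Polishchuk and Vaintrob \cite{PV}, Orlov \cite{Or12}, Lin and Pomerleano \cite{LP}, and Efimov and Positselski \cite{EP}. The one stated above is \cite[Theorem 6.3]{BW12}. Our proof, in Section~\ref{sec:mf}, is closest to those of \cite{PV} and \cite{Or12}. From them we take the way a map of sheaves is lifted to a map of factorizations, and from \cite[Lemmas 3.15 and 3.16]{PV} we take a formal criterion for an equivalence. In those papers one first turns a morphism of the singularity category into a higher $\Ext$ class, using a bound on dimension, and then lifts the class by induction on its degree. We instead represent the morphism by a chain map and truncate it once. This removes the induction, the dimension bound, and all use of Cohen--Macaulay sheaves.

The larger simplification concerns the second equivalence, which is treated in Section~\ref{sec:orlov}. For regular schemes over a field it is Orlov's theorem \cite[Theorem 2.1]{Or06}, and the relative case is in \cite[Appendix A]{BW15}. A concise account for smooth varieties is given by Thomas \cite[Proposition 3.6]{Th}; for other approaches and extensions see \cite{BS,Ji}. Put $Z=\bP^{c-1}_R$. In \cite{Or06,BW15,Th}, the functor $\beta_*\pi^*$ is shown to be fully faithful by expressing the derived self-intersection of $Z$ in $Y$ through exterior powers of the normal bundle, identifying that bundle by the Euler sequence, and applying Bott vanishing. We replace these three steps with a dimension shift: for an $R$-module $N$ and $\cN=\beta_*\pi^*N$,
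\[
\Ext^i_Y(\cO_Z,\cN)\cong\Ext^{i+2}_Y(\cO_Z(1),\cN)\cong\cdots\cong\Ext_Y^{i+2c-2}(\cO_Z(c-1),\cN),
\]
and when $i>0$ the last group vanishes simply because its degree is too large. The exact triangle behind these isomorphisms is well known. It appears in the proof of \cite[Proposition 2.8]{Or06} and in Thomas's proof of generation, but we have not seen it used to prove full faithfulness.

For essential surjectivity we begin with the usual mutation past $\cO_Y(1),\dots,\cO_Y(c-1)$, which underlies the semiorthogonal decompositions of \cite[Proposition 2.10]{Or06} and \cite{Th}. The resulting object has cohomology sheaves of the form $M\otimes_Q\cO_X$, and $W$ annihilates such a sheaf exactly when $M$ is an $R$-module. This observation finishes the proof. It takes the place of the fiberwise analysis in \cite{Th}, and of the criteria for perfection and local freeness in \cite[Lemmas 2.5 and 2.6]{Or06} and \cite[Appendix A]{BW15}.

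Write $\Psi=\Phi\circ\coker$. In Section~\ref{sec:ops} we reprove \cite[Theorem 3.2]{BW15}, which describes the cohomology operators in terms of $\Psi$.

\begin{introthm}\label{operators}
For every matrix factorization $\bE$ of $W$ and $1\le i\le c$, the composite
\[
\Psi(\bE)\xra{\Psi(T_i)}\Psi(\bE[2])\cong\Psi(\bE)[2]
\]
is the $i$-th Eisenbud operator of $\Psi(\bE)$.
\end{introthm}

The proof in \cite[Section 4]{BW15} starts from a \v Cech complex and replaces it, using truncation and Serre duality, by a complex of finitely generated projective modules. We note that the operators can be read off from the \v Cech complex itself.

Finally, Appendix~\ref{appendix} deduces the version of Orlov's theorem for a section of a vector bundle. Neither it nor Section~\ref{sec:ops} is needed for Theorem~\ref{main}.

\section{Matrix factorizations and the singularity category}\label{sec:mf}

In this section we prove the first equivalence of Theorem~\ref{main}. Projective space plays no role here. We let $X$ be any Noetherian separated scheme on which every coherent sheaf is a quotient of a vector bundle, that is, of a locally free coherent sheaf. We fix a line bundle $\cL$ and a regular section $W$ of $\cL$, with zero scheme $\gamma:Y\into X$, and we write $\cG(n)=\cG\otimes\cL^{\otimes n}$.

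Complexes are indexed cohomologically. The brutal truncations $P^{>n}$ and $P^{\le n}$ of a complex $P$ are a subcomplex and the corresponding quotient.

\subsection{Relative singularity category}
For a Noetherian scheme $V$, let $\Db(V)$ be the bounded derived category of coherent sheaves, $\Perf(V)$ its thick subcategory of perfect complexes, and $\Dsg(V)$ the Verdier quotient.

\begin{defn}
Let $\iota:V\into V'$ be a closed immersion with $\iota_*\cO_V$ perfect. An object $G$ of $\Db(V)$ is \emph{relatively perfect} if $\iota_*G$ is perfect. The quotient of the category of these objects by $\Perf(V)$ is denoted $\rDsg(V\into V')$, or $\rDsg(Q\onto R)$ when $\iota$ comes from a surjection of rings $Q\onto R$.
\end{defn}

If a morphism has perfect cone and its source or target is relatively perfect, then both are. Hence $\rDsg(V\into V')$ is a full subcategory of $\Dsg(V)$. The two coincide when $V'$ is regular.

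\subsection{The cokernel functor}
\begin{defn}
A \emph{matrix factorization} of $W$ is a diagram of vector bundles
\[
\bE=\bigl(\cE_1\xra{e_1}\cE_0\xra{e_0}\cE_1(1)\bigr)
\]
on $X$ in which $e_0e_1$ and $e_1(1)e_0$ are multiplication by $W$.
\end{defn}

We unroll $\bE$ into a sequence $E$ with terms $E^{2n}=\cE_0(n)$ and $E^{2n-1}=\cE_1(n)$, and maps $d:E^i\to E^{i+1}$ satisfying $d^2=W$. Strict morphisms, homotopies, shifts and cones are given by the same formulas as for complexes, all maps being required to respect the identifications $E^{i+2}=E^i(1)$. Strict morphisms modulo homotopy form a triangulated category. As in \cite[Definition 3.13]{PV} and \cite[\S2.1]{BW15}, the category $[MF(X,\cL,W)]$, or $[MF]$, is its Verdier quotient by the \emph{locally contractible} objects, those whose stalk at every point is contractible.

Since $W$ is regular, each $d$ is injective. It follows that the complex $\bar E=\gamma^*E$ is exact: if $dx=Wy=d(dy)$, then $x=dy$. Therefore
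\[
C(\bE):=\bar E^{\le0}
\]
is a resolution of the $\cO_Y$-module $\coker\bE:=\coker e_1$. This module is relatively perfect, being resolved on $X$ by $\cE_1\to\cE_0$. We use $C$ as our model for the cokernel functor. The projections between the various truncations $\bar E^{\le n}$ have perfect kernels, so they are invertible in $\Dsg(Y)$. They provide natural isomorphisms
\begin{equation}\label{shift}
C(\bE[n])=\bar E^{\le n}[n]\cong C(\bE)[n]\quad\text{in }\Dsg(Y).
\end{equation}

The following lemma is standard; compare \cite{Ei80} and \cite[Lemma 3.12]{PV}.

\begin{lem}\label{kernel}
The functor $C$, with the isomorphisms \eqref{shift}, induces a triangulated functor $[MF]\to\rDsg(Y\into X)$. It annihilates no nonzero object, and hence reflects isomorphisms.
\end{lem}

\begin{proof}
A strict morphism $g:\bE\to\bF$ induces a chain map $g':\bar E^{\le1}\to\bar F^{\le0}$, which is $C(g)$ preceded by the projection $\bar E^{\le1}\to\bar E^{\le0}$. If $g$ is null-homotopic, so is $g'$. Also $C(\cone g)=\cone g'$. Thus $C$ is a triangulated functor on factorizations up to homotopy.

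It remains to see that $\coker\bE$ is perfect if and only if $\bE$ is locally contractible. Both conditions may be checked on stalks, and both hold where $W$ is a unit. At a point of $Y$, the factorization is a pair of matrices over a local ring. A unit entry in either matrix allows us to split off a summand $(1,W)$ or $(W,1)$, and these satisfy both conditions. So we may assume that all entries lie in the maximal ideal. If such a factorization is nonzero, both conditions fail: $C(\bE)$ is an infinite minimal free resolution, and the identity is not of the form $dh+hd$.
\end{proof}

\subsection{Lifting morphisms}
Both fullness and essential surjectivity come from the next result.

\begin{prop}\label{lift}
Let $\bF$ be a matrix factorization, $G$ a relatively perfect complex on $Y$, and $\phi:G\to C(\bF)$ a morphism in $\Dsg(Y)$. There are a strict morphism $g:\bE\to\bF$ and an isomorphism $\alpha:C(\bE)\to G$ in $\Dsg(Y)$ such that $C(g)=\phi\alpha$.
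\end{prop}

\begin{proof}
Write $\phi$ as a roof and resolve its apex by vector bundles. In this way we may assume that $G$ is a bounded above complex of vector bundles on $Y$ and that $\phi:G\to\bar F^{\le0}$ is a chain map.

As $\gamma_*G$ is perfect, it has Tor-amplitude in degrees $\ge-n$ for some $n\ge0$. In particular $G$ is exact below degree $-n$, so $G^{\le-n}$ is quasi-isomorphic to $\cN[n]$ for a coherent sheaf $\cN$. Vector bundles on $Y$ have flat dimension at most one over $X$, so $\gamma_*G^{>-n}$ also has Tor-amplitude in degrees $\ge-n$. The triangle
\[
G^{>-n}\to G\to\cN[n]\to G^{>-n}[1]
\]
now shows that $\gamma_*\cN$ has flat dimension at most one.

Set $\bF'=\bF[-n]$. In the commutative square of complexes
\[
\xymatrix@C=4em{
G\ar[r]^{\phi}\ar[d]&\bar F^{\le0}\ar[d]\\
G^{\le-n}\ar[r]^{\phi^{\le-n}}&\bar F^{\le-n}
}
\]
the vertical maps are invertible in $\Dsg(Y)$, and the right one is the isomorphism \eqref{shift} for $\bF'$. The bottom map is isomorphic to $v[n]$, where $v:\cN\to\coker\bF'$ is the map it induces on cohomology. It is therefore enough to find a strict morphism $\bE'\to\bF'$ whose cokernel map is $v$; its $n$-th shift is then the required $g$.

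Choose a vector bundle $\cE_0$ on $X$ that maps onto the fiber product $\cN\times_{\coker\bF'}\cF'_0$. The map $\cE_0\to\cN$ is surjective, and its kernel $e_1:\cE_1\into\cE_0$ is a vector bundle by the bound on flat dimension. Since $W$ annihilates $\cN$, we can write $W=e_1(1)e_0$ for some $e_0:\cE_0\to\cE_1(1)$. Then also $e_0e_1=W$, because $e_1(1)$ is injective. We obtain a factorization $\bE'$ with cokernel $\cN$. The map $\cE_0\to\cF'_0$ lifts $v$, and so restricts to a map $\cE_1\to\cF_1'$. This pair commutes with the second maps of the two factorizations as well, as one sees after composing with the injection $\cF_1'(1)\to\cF_0'(1)$.
\end{proof}

\begin{thm}\label{cokernel}
The functor $\coker:[MF(X,\cL,W)]\to\rDsg(Y\into X)$ is an equivalence of triangulated categories.
\end{thm}

\begin{proof}
This is the formal argument of \cite[Lemmas 3.15 and 3.16]{PV}. Proposition~\ref{lift} with $\bF=0$ shows that $C$ is essentially surjective.

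Given $\phi:C(\bE)\to C(\bF)$, apply the proposition to $(1,\phi):C(\bE)\to C(\bE\oplus\bF)$. We get a morphism $(s,g):\bE'\to\bE\oplus\bF$ with $C(s)$ invertible and $C(g)=\phi\,C(s)$. By Lemma~\ref{kernel}, $s$ is invertible in $[MF]$, and $\phi=C(gs^{-1})$. So $C$ is full.

Suppose that $C(g)=0$, and complete $g$ to a triangle $\bD\xra{a}\bE\xra{g}\bF\to\bD[1]$. Then $C(a)$ has a section, which by fullness is of the form $C(b)$. As $C(ab)=1$, the morphism $ab$ is invertible. Since $gab=0$, we conclude that $g=0$.
\end{proof}

\section{Orlov's Theorem}\label{sec:orlov}

In this section we prove the second equivalence. We use the notation of Theorem~\ref{main}, and put $\vf=(f_1,\dots,f_c)$ and $Z=\bP^{c-1}_R$:
\[
\xymatrix{
Z\ar[r]^{\beta}\ar[d]_{\pi}&Y\ar[r]^{\gamma}&X\ar[d]\\
\Spec R\ar[rr]&&\Spec Q.
}
\]
We write $\cO_Z$ also for $\beta_*\cO_Z$. The hypothesis on $\vf$ enters only through two facts: $f_1$ is a non-zerodivisor, and the Koszul complex on $\vf$ resolves $R$.

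\subsection{Preliminaries}
Let $A$ be a Noetherian ring and $\bP=\bP^{c-1}_A$. The functor $\RG(\bP,-)$ takes $\Db(\bP)$ to $\Db(A)$ and perfect complexes to perfect complexes \cite[III.4.8.1]{SGA6}. For $M$ in $\Db(A)$, the computation of the cohomology of $\bP$ \cite[III.5.1]{Ha77} and the projection formula give
\begin{equation}\label{serre}
M\xra{\ \cong\ }\RG(\bP,M\otimes_A\cO),\qquad \RG(\bP,M\otimes_A\cO(-j))=0\quad\text{for }0<j<c.
\end{equation}
We need the familiar converse, a weak form of Beilinson's theorem.

\begin{lem}\label{constant}
If $H\in\Db(\bP)$ satisfies $\RG(H(-j))=0$ for $0<j<c$, then the evaluation map $\RG(H)\otimes_A\cO\to H$ is an isomorphism.
\end{lem}

\begin{proof}
By \eqref{serre}, the cone $H'$ satisfies $\RG(H'(j))=0$ for $-c<j\le0$. The Koszul complex on $T_1,\dots,T_c$ is an exact sequence $0\to\cO(j-c)\to\cdots\to\cO(j-1)^c\to\cO(j)\to0$, so by induction the vanishing holds for all $j>0$. For $j\gg0$ the sheaves $\cH^n(H')(j)$ are globally generated and have no higher cohomology. Hence they are zero.
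\end{proof}

The section $W$ is regular, because as a polynomial in $T_1$ its leading coefficient is $f_1$. By flatness, the Koszul complex on $\vf$ over $\cO_X$ resolves $\cO_Z$. On the chart $T_i\ne0$, replacing $f_i$ by $W/T_i$ is an invertible linear change of the sequence $\vf$. Consequently, on this chart,
\begin{equation}\label{koszul}
\text{the Koszul complex on $(f_j)_{j\ne i}$ over $\cO_Y$ is a resolution of $\cO_Z$, of length $c-1$.}
\end{equation}
Thus $\cO_Z$ is perfect on $Y$. Since Koszul complexes are self-dual, $\beta^\flat=\bR\uHom_Y(\cO_Z,-)$ is locally isomorphic to $\bL\beta^*[1-c]$. We therefore have a pair of adjoint functors
\[
\Theta=\beta_*\pi^*:\Db(R)\to\Db(Y),\qquad \Phi=\bR\pi_*\beta^\flat=\bR\!\Hom_Y(\cO_Z,-):\Db(Y)\to\Db(R),
\]
and both preserve perfect complexes. Note that $\gamma_*\Theta M=M\otimes_Q\cO_X$. By \eqref{serre}, $\Theta M$ is relatively perfect if and only if $M$ is perfect over $Q$.

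\subsection{Dimension shifting}
\begin{prop}\label{ff}
The unit $N\to\Phi\Theta N$ is an isomorphism for all $N\in\Db(R)$. In other words, $\Theta$ is fully faithful.
\end{prop}

\begin{proof}
We may assume that $N$ is a module. Put $\cN=\Theta N$. On cohomology in degree zero, the unit is the isomorphism $N\to\Gamma(Z,\pi^*N)=\Hom_Y(\cO_Z,\cN)$. We must show that $\Ext^i_Y(\cO_Z,\cN)=0$ for $i>0$.

Let $K$ be the Koszul complex on all of $\vf$ over $\cO_Y$. It computes $\cO_Z\otimes^{\bL}_{\cO_X}\cO_Y$, and so does the complex $\cO_Z(-1)\xra{W}\cO_Z$, whose differential is zero. So the only cohomology sheaves of $K$ are $\cH^{-1}(K)=\cO_Z(-1)$ and $\cH^0(K)=\cO_Z$, and for each $j$ there is a triangle
\[
\cO_Z(j-1)[1]\to K(j)\to\cO_Z(j)\to\cO_Z(j-1)[2]
\]
in $\Db(Y)$. The terms of $K(j)$ are sums of copies of $\cO_Y(j)$. For $0<j<c$ we thus have $\Ext^*_Y(K(j),\cN)=0$ by \eqref{serre}, and the triangle gives
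\[
\Ext_Y^m(\cO_Z(j-1),\cN)\cong\Ext_Y^{m+2}(\cO_Z(j),\cN)\quad\text{for all }m.
\]
Taking $j=1,\dots,c-1$ in turn, we find
\[
\Ext^i_Y(\cO_Z,\cN)\cong\Ext^{i+2c-2}_Y(\cO_Z(c-1),\cN).
\]
Now $H^p\bigl(Y,\uExt_Y^q(\cO_Z(c-1),\cN)\bigr)$ vanishes for $q>c-1$ by \eqref{koszul}, and for $p>c-1$ because $Y$ is separated and covered by $c$ affine open sets. By the local-to-global spectral sequence, the group on the right is zero when $i>0$.
\end{proof}

\subsection{The essential image}
\begin{prop}\label{es}
For every relatively perfect complex $G$ on $Y$, there is a morphism $G\to\Theta M$ in $\Db(Y)$ with perfect cone, for some $M\in\Db(R)$.
\end{prop}

\begin{proof}
We first arrange that $\RG(G(-j))=0$ for $0<j<c$. If $c=1$ there is nothing to do. Otherwise, \eqref{serre} and the sequence $0\to\cO_X(-1)\to\cO_X\to\cO_Y\to0$ show that
\begin{equation}\label{onY}
Q\xra{\ \cong\ }\RG(\cO_Y),\qquad\RG(\cO_Y(-m))=0\quad\text{for }0<m<c-1.
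\end{equation}
Start with $G_c=G$, and for $j=c-1,\dots,1$ let $G_j$ be the cone of the evaluation map
\begin{equation}\label{eval}
\RG(G_{j+1}(-j))\otimes^{\bL}_Q\cO_Y(j)\to G_{j+1}.
\end{equation}
By induction $G_{j+1}$ is relatively perfect. So $\RG(G_{j+1}(-j))$ is perfect over $Q$, the source of \eqref{eval} is perfect on $Y$, and $G_j$ is again relatively perfect. The first part of \eqref{onY} gives $\RG(G_j(-j))=0$, and the second gives $\RG(G_j(-k))\cong\RG(G_{j+1}(-k))=0$ for $j<k<c$. Thus $G\to G_1$ has perfect cone, and $G_1$ has the desired vanishing.

Lemma~\ref{constant} now gives $\gamma_*G_1\cong\RG(G_1)\otimes_Q\cO_X$. Hence, for each $n$,
\[
\gamma_*\cH^n(G_1)\cong M_n\otimes_Q\cO_X,\quad\text{where }M_n=H^n(\RG(G_1)).
\]
This sheaf is annihilated by $W$. So $\sum_i(f_ix)T_i=0$ for every $x\in M_n$, and comparing coefficients shows that $M_n$ is an $R$-module. Therefore $\cH^n(G_1)\cong\Theta M_n$. By Proposition~\ref{ff}, the essential image of $\Theta$ is a triangulated subcategory of $\Db(Y)$. It contains the cohomology sheaves of $G_1$, and so it contains $G_1$.
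\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first equivalence is Theorem~\ref{cokernel}. Since $\Theta$ and $\Phi$ preserve perfect complexes, they descend, along with their unit and counit, to adjoint functors between $\Dsg(R)$ and $\Dsg(Y)$. The unit is invertible by Proposition~\ref{ff}, so $\Theta$ remains fully faithful. We saw that $\Theta M$ is relatively perfect exactly when $M$ is perfect over $Q$. By Proposition~\ref{es}, then, $\Theta$ restricts to an equivalence
\[
\rDsg(Q\onto R)\xra{\ \cong\ }\rDsg(Y\into X).
\]
As $\Phi\Theta\cong\mathrm{id}$, the functor $\Phi$ restricts to its inverse. The last assertion holds because $X$ is regular whenever $Q$ is.
\end{proof}

\section{Eisenbud operators}\label{sec:ops}

In this section we prove Theorem~\ref{operators}, keeping the notation of Section~\ref{sec:orlov}.

\subsection{Construction of the operators}
We recall the definition from \cite[\S1]{Ei80}. Let $L$ be a bounded above graded projective $Q$-module, with endomorphisms $D$ of degree one and $\tilde t_1,\dots,\tilde t_c$ of degree two such that $D^2=\sum f_i\tilde t_i$. The Eisenbud operators of the complex $L\otimes_QR$ are the chain maps $t_i=\tilde t_i\otimes_QR$.

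These are natural up to homotopy, and Eisenbud's argument needs no finiteness hypothesis. Indeed, let $(L',D',\tilde t_i')$ be a second such system, and lift a chain map $L\otimes_QR\to L'\otimes_QR$ to $u:L\to L'$. Writing $D'u-uD=\sum f_ih_i$, we get
\[
\sum f_i(\tilde t_i'u-u\tilde t_i)=D'^2u-uD^2=\sum f_i(D'h_i+h_iD).
\]
A relation $\sum f_ix_i=0$ in a projective $Q$-module forces each $x_i$ to vanish modulo $(\vf)$. So $h_i$ reduces to a homotopy between $t_i'u$ and $ut_i$. The operators of an object of $\Db(R)$ may therefore be computed from any such system representing it.

\subsection{Proof of Theorem~\ref{operators}}
The normal bundle of $Z$ in $Y$ is the kernel of the surjection $\cO_Z^c\to\cO_Z(1)$ from the normal bundle of $Z$ in $X$, so its determinant is $\cO_Z(-1)$. By the fundamental local isomorphism \cite[III.7.3]{Ha66}, it follows that $\beta^\flat\cong\bL\beta^*(-)\otimes\cO_Z(-1)[1-c]$. Write $\check{\mathrm C}$ for the total alternating \v Cech complex of the standard affine cover. For a bounded above complex $P$ of vector bundles on $Y$ with bounded cohomology, we obtain a natural isomorphism
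\[
\Phi(P)\cong\check{\mathrm C}\bigl(\beta^*P(-1)\bigr)[1-c].
\]

Let $E$ be the unrolled sequence of $\bE$, and apply the same construction on $X$:
\[
L=\check{\mathrm C}\bigl(E^{\le0}(-1)\bigr)[1-c].
\]
Then $L\otimes_QR$ represents $\Phi(C(\bE))=\Psi(\bE)$. The coordinate ring of each intersection of standard charts is free over $Q$, with a basis of Laurent monomials. Hence $L$ is a bounded above graded projective $Q$-module.

Let $\tau_i:E^{\le0}\to E^{\le0}[2]$ be multiplication by $T_i$ on $E^n$ for $n\le-2$, and zero on $E^{-1}$ and $E^0$. On $E^{\le0}$ we have $d^2=\sum f_i\tau_i$. The \v Cech differential has square zero and, with the usual signs, anticommutes with $d$. So the total differential $D$ of $L$ satisfies
\[
D^2=\sum f_i\,\check{\mathrm C}(\tau_i).
\]
Thus the $i$-th Eisenbud operator of $\Psi(\bE)$ is $\check{\mathrm C}(\tau_i)\otimes_QR=\Phi(\gamma^*\tau_i)$. Finally, $\gamma^*\tau_i$ is the composite of $C(T_i):C(\bE)\to C(\bE[2])$ with the projection $C(\bE[2])\to C(\bE)[2]$ that defines \eqref{shift}. \qed

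\appendix
\section{Sections of vector bundles}\label{appendix}

Here we deduce the global form of Orlov's theorem, \cite[Theorem A.4]{BW15}. Let $S$ be a Noetherian separated scheme, $\cV$ a vector bundle of rank $c\geq 1$ on $S$, and $s$ a regular section of $\cV$ with zero scheme $S'$. Let $X=\Proj\operatorname{Sym}\cV$, and let $Y\subseteq X$ be the zero scheme of $s$, viewed as a section of $\cO_X(1)$. Put $Z=X\times_SS'$, with maps $\beta:Z\into Y$ and $\pi:Z\to S'$.

\begin{thm}
The functors $\Theta=\beta_*\pi^*$ and $\Phi=\bR\pi_*\beta^\flat$ induce mutually inverse equivalences between $\rDsg(S'\into S)$ and $\rDsg(Y\into X)$.
\end{thm}

\begin{proof}
Cover $S$ by affine open sets on which $\cV$ is trivial and the coordinates of $s$ either form a regular sequence or begin with a unit. Section~\ref{sec:orlov} applies over each of them. The two functors and their adjunction commute with restriction to open subsets of $S$. So the unit is invertible, both functors preserve perfect complexes, and $\Theta M$ is relatively perfect if and only if $M$ is.

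Let $p:Y\to S$ be the projection. The maps \eqref{eval} make sense globally, as twists of the counit of the adjunction $(\bL p^*,\bR p_*)$. For relatively perfect $G$ they produce a morphism $G\to G_1$ with perfect cone such that, locally on $S$, the object $G_1$ is in the essential image of $\Theta$. The counit $\Theta\Phi G_1\to G_1$ is then an isomorphism locally on $S$, and hence an isomorphism. Thus Propositions~\ref{ff} and~\ref{es} hold in this setting, and we conclude as in the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
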